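\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{remarknum}
\newenvironment{remark}{\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Proper Actions of Torsion Groups and the Fundamental Group at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

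\begin{abstract}
Let $C$ be a compact contractible manifold of dimension at least $3$ whose
boundary is not simply connected. Wright proved that the interior of $C$ covers
no space other than itself. Equivalently, no group containing an element of
infinite order acts properly on it. This leaves open whether the interior of
$C$ can carry a proper action of any infinite group at all. We show that it
can. For every finitely presented superperfect group $\pi$ and every $n\geq34$
there is a compact contractible $n$-manifold, with boundary fundamental group
$\pi$, on whose interior $\bigoplus_p\Z/p$ acts smoothly and properly. The same
construction shows that the Geoghegan--Guilbault theorem on covering
transformations fails for $\Q/\Z$. It also lets us determine exactly which
locally finite groups act smoothly and properly on a Euclidean space.
\end{abstract}

\section{Introduction}\label{intro}

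This paper is about how the topology at infinity of an open manifold restricts
its discrete groups of symmetries. Davis \cite{Da} found contractible open
manifolds, not simply connected at infinity, which cover closed manifolds. Many
simpler ones cover nothing. Myers \cite{My} proved this for Whitehead's
manifold, and Wright \cite{Wr} proved it for every contractible open manifold
of dimension at least $3$ whose fundamental group at infinity is
pro-monomorphic and nontrivial. Geoghegan and Guilbault \cite{GG} then removed
contractibility: if $\Z$ acts by covering transformations on a 1-ended, simply
connected, locally compact ANR whose fundamental group at infinity is
pro-monomorphic, then that pro-group is stable and free of finite rank.

Each of these proofs pushes loops along the orbits of an element of infinite
order. For free actions on contractible manifolds nothing is lost, since the
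acting group is torsion free. For proper actions in general there is a gap.

\medskip
\noindent\textbf{The Problem.} Let $C$ be a compact contractible manifold of
dimension at least $3$ with $\pi_1(\partial C)\neq1$. Must every discrete group
which acts properly on $\Int C$ be finite? In other words, does Wright's
theorem remain true when covering spaces are replaced by orbifold covering
spaces?
\medskip

A proper action of $\Z$ is an action by covering transformations, so a
counterexample must be a torsion group. We know of no earlier answer to the
Problem, nor of a place where it is posed in print. The closest earlier
construction is Guilbault's \cite{Gu}. A proper action of an infinite group
would move a spine of $C$ off itself, and he showed that some of these
manifolds do contain disjoint spines.

\medskip
\noindent\textbf{The approach presented here.} We give a negative answer. An
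increasing union of finite groups can permute infinitely many disjoint cores of
a space along the leaves of a 1-ended tree, and the cores can be joined so that
each of them, by itself, carries the whole fundamental group at infinity. We
first do this with complexes, and then pass to the boundary of an equivariant
thickening.

Here is the case which answers the Problem. The general statement is in
\S\ref{main}. A group is \emph{superperfect} if its first and second integral
homology groups vanish.

\begin{theorem}[Main Theorem---the contractible case]\label{special}
Let $\pi$ be a finitely presented superperfect group and let $n\geq34$. There
is a compact contractible smooth $n$-manifold $C$ with
$\pi_1(\partial C)\cong\pi$ such that
\[
N=\bigoplus_{p\ \mathrm{prime}}\Z/p
\]
acts smoothly, effectively and properly on $\Int C$. Every nontrivial isotropy
group has prime order.
\end{theorem}

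\begin{remark}
\begin{enumerate}
\item The boundary of a compact contractible manifold is a homology sphere, so
its fundamental group is finitely presented and superperfect \cite{Ke}. Thus
every possible boundary group occurs in Theorem \ref{special}.
\item The infinitely many primes cannot be avoided. An infinite locally finite
$p$-group has no smooth proper action on a contractible manifold (Lemma
\ref{smith}).
\item Choosing a complete invariant Riemannian metric, we see that $\Int C$ has
a complete metric with noncompact isometry group.
\item When $\pi=1$ we get a proper action of an infinite torsion group on
$\R^n$. In \S\ref{euclid} we find all the locally finite groups which have such
an action.
\item We have not tried to make the dimension small, and we do not determine
which manifolds $C$ with a given boundary group admit such an action.
\end{enumerate}
\end{remark}

\noindent\textbf{Some examples.} The first example is the picture to keep in
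mind. The other two are instances of the theorem.

\begin{example}\label{pants}
Let $L$ be a finite acyclic complex with fundamental group $\pi$. Start with
$L\times L$, attach cones to $L\times\{*\}$ and $\{*\}\times L$, and attach
$L\times[0,\infty)$ along the diagonal. The result is contractible, and its end
is that of the open cone on $L$. Removing either cone point leaves a space with
fundamental group $\pi$, carried by the end. So either cone can be regarded as
the core of the space, and the involution of $L\times L$ exchanges them.
\end{example}

\begin{example}
Take $\pi$ to be the binary icosahedral group. Then $\Int C$ has a stable
fundamental group at infinity of order $120$. By Wright's theorem no
homeomorphism of $\Int C$ generates a proper action of $\Z$, and yet an
infinite group acts properly.
\end{example}

\begin{example}
With the same $\pi$, Corollary \ref{cover} gives a compact manifold homotopy
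equivalent to $S^3$, with boundary group $\pi$, on whose interior $\Q/\Z$ acts
by covering transformations. So the group $\Z$ in the theorem of \cite{GG}
cannot be replaced by an arbitrary infinite group, even for free actions on
interiors of compact manifolds.
\end{example}

\noindent\textbf{Outline of the paper.} Conventions and quoted results are in
\S\ref{prelim}. The Main Theorem is stated in \S\ref{main}, and \S\ref{outline}
describes its proof and the origins of the techniques. The two kinds of
building block are made in \S\ref{towers} and \S\ref{blocks}. They are
assembled into a complex in \S\ref{tree}, and the complex is thickened in
\S\ref{thick}. The proof is completed in \S\ref{proof}. Actions on Euclidean
spaces are treated in \S\ref{euclid}.

\section{Conventions and quoted results}\label{prelim}

An action of a discrete group is \emph{proper} if each compact set meets only
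finitely many of its translates. The \emph{singular set} of an action is the
set of points with nontrivial isotropy group. For an abelian torsion group $N$
we write $N_p$ for the $p$-primary component.

A \emph{neighborhood of infinity} is a set whose complement has compact
closure. A 1-ended space has \emph{stable fundamental group $\pi$ at infinity}
if the inverse sequence of fundamental groups of neighborhoods of infinity is
pro-isomorphic to the constant sequence $\pi$. A space is \emph{homotopy
finite} if it has the homotopy type of a finite complex.

\begin{theorem}[Siebenmann \cite{Si}]\label{sieb}
Let $W$ be a 1-ended smooth open manifold of dimension at least $6$ with
stable, finitely presented fundamental group $\pi$ at infinity. Then $W$ has
arbitrarily small \emph{1-neighborhoods} of infinity. These are closed
connected codimension-zero submanifolds $V$, with compact connected boundary,
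for which $\pi\to\pi_1(V)$ and $\pi_1(\partial V)\to\pi_1(V)$ are isomorphisms.
If all sufficiently small 1-neighborhoods are homotopy finite, then $W$ is the
interior of a compact smooth manifold whose boundary is connected and has
fundamental group $\pi$.
\end{theorem}

\begin{theorem}[Wall \cite{Wa}]\label{wall}
Let $V$ be a connected CW complex with finitely presented fundamental group
$\pi$. If $C_*(V;\Z\pi)$ is chain homotopy equivalent to a bounded complex of
finitely generated free $\Z\pi$-modules, then $V$ is homotopy finite.
\end{theorem}

\begin{theorem}[Nakayama, Rim; see {\cite[VI.8]{Br}}]\label{rim}
Let $F$ be a finite group and let $H$ be a $\Z F$-module which is free as an
abelian group. If the Tate cohomology $\widehat H^*(S;H)$ vanishes for every
Sylow subgroup $S$ of $F$, then $H$ is projective.
\end{theorem}

\section{The Main Theorem and its definitions}\label{main}

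Let $N$ be an infinite group of roots of unity in $\C$, with the discrete
topology. A \emph{base tower} for $N$ consists of
\begin{itemize}
\item finite subgroups $1=F_0<F_1<F_2<\cdots$ with union $N$,
\item finite simply connected $F_k$-CW complexes $Z_k$ of dimension at most
$4$, and
\item $F_k$-maps $f_k:Z_k\to Z_{k+1}$,
\end{itemize}
subject to two conditions.
\begin{itemize}
\item[(B1)] Every nontrivial isotropy group in $Z_k$ is a primary component of
$N$.
\item[(B2)] The mapping telescope $Z$ of $Z_0\to Z_1\to\cdots$ is homotopy
finite.
\end{itemize}
We call the tower \emph{prime} if every index $[F_k:F_{k-1}]$ is prime and
every nontrivial isotropy group in every $Z_k$ has prime order.

\begin{theorem}[Main Theorem]\label{MT}
Suppose $N$ has a base tower with telescope $Z$. Let $\pi$ be a finitely
presented superperfect group, and assume that the tower is prime or that
$\pi=1$. For each $n\geq34$ there is a compact smooth $n$-manifold $C$ with
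these properties.
\begin{enumerate}
\item $C$ is homotopy equivalent to $Z$, and $\partial C$ is connected with
fundamental group $\pi$.
\item $N$ acts smoothly, effectively and properly on $\Int C$.
\item Each isotropy group of this action is contained in an isotropy group of
some $Z_k$.
\end{enumerate}
\end{theorem}

In Lemma \ref{base} we construct a prime base tower for $\bigoplus_p\Z/p$ with
contractible telescope. Theorem \ref{special} follows from that lemma and
Theorem \ref{MT}. A simpler tower gives free actions.

\begin{corollary}\label{cover}
Let $N$ be an infinite subgroup of $\Q/\Z$, let $\pi$ be finitely presented and
superperfect, and let $n\geq34$. There is a compact smooth $n$-manifold
$C\simeq S^3$ with $\pi_1(\partial C)\cong\pi$ such that $N$ acts smoothly on
$\Int C$ by covering transformations.
\end{corollary}

\begin{proof}
Write $N$ as the union of a chain of finite groups with prime indices. Let each
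$Z_k$ be the unit sphere in $\C^2$, with $F_k$ acting by scalar multiplication,
and let each $f_k$ be the identity. These actions are free, so this is a prime
base tower.
\end{proof}

\section{An outline of the proof of the main theorem}\label{outline}

The cosets of the groups $F_k$ are the vertices of a locally finite 1-ended
tree $T$ on which $N$ acts properly. Fix a finite acyclic complex $L$ with
fundamental group $\pi$. Imagine a cone on $L$ over each leaf of $T$, and a
copy of $L^p$ over each vertex with $p$ children. The factors of $L^p$ are
joined to the children and its diagonal is joined to the parent, as in Example
\ref{pants}. This gives a contractible space with a proper $N$-action whose
neighborhoods of infinity are homotopy equivalent to $L$.

Two things prevent us from thickening this space to a manifold. First, its
dimension is unbounded. In \S\ref{blocks} we replace $L^p$ by a 4-dimensional
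complex which looks the same from each factor. Second, its isotropy groups form
an infinite chain, and the corresponding fixed sets would have to drop in
dimension infinitely often. Multiplying the space over a vertex of level $k$ by
$Z_k$ removes this difficulty. When the maps $f_k$ are null-homotopic, it does
not change the homotopy type of the space or of its end.

The resulting complex $Y$ has dimension at most $8$. The interior of a
high-dimensional regular neighborhood of $Y$ would be simply connected at
infinity, so we use the \emph{boundary} $W$ of the neighborhood. General
position shows that $W$ has the same fundamental group at infinity as $Y$.
Because $L$ is acyclic, $Y$ has no compactly supported cohomology, and duality
then shows that $W$ is homotopy equivalent to $Y$. The same argument with
coefficients in $\Z\pi$ allows us to apply Theorem \ref{sieb}.

Several of the techniques are classical. Telescopes of null-homotopic
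equivariant maps were used by Conner and Floyd \cite{CF} and Kister \cite{Ki}
to make periodic maps of Euclidean space without fixed points. The method of
adding free cells to a given singular set is that of Jones \cite{Jo} and Oliver
\cite{Ol}, and \S\ref{blocks} adapts an argument of Wall \cite{Wa}. Equivariant
thickening for compact groups is due to Edmonds and Lee \cite{EL}. Our version
uses the neighborhood induced by an immersion, as in \cite{LS}, and a smoothing
in the manner of \cite{Hi}. The use of acyclic complexes to build contractible
manifolds goes back to Newman \cite{Ne}.

\section{Base towers with contractible telescope}\label{towers}

\begin{lemma}\label{base}
Let $N$ be an infinite group of roots of unity whose primary components are
finite. Then $N$ has a base tower with contractible telescope. If each
nontrivial primary component has prime order, the tower is prime.
\end{lemma}

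\begin{proof}
Let $F_k$ be the product of the first $k$ nontrivial primary components. Fix
$k\geq1$, put $F=F_k$, and let $p$ be a prime dividing $|F|$. Let $S_p$ be the
unit circle, with $g\in N$ acting as multiplication by $g^{|N_p|}$. Every point
of $S_p$ has isotropy group $N_p$. Choose a positive integer $d$ which is
divisible by $p$ and congruent to $1$ modulo $|F/N_p|$. Then $z\mapsto z^d$ is
an $F$-map of $S_p$. Let $\Theta_p$ be the infinite mapping telescope of this
map. It is a 2-dimensional $F$-CW complex, and its only nonzero reduced
homology group is $H_1(\Theta_p)=\Z[1/d]$. Let $\Sigma_k$ be the disjoint union
of the $\Theta_p$.

\medskip
\noindent\textbf{Claim \ref{base}.1} There is a contractible 4-dimensional
$F$-CW complex $E_k$ whose singular set is $\Sigma_k$.
\medskip

Attach countably many free orbits of cells of dimension at most $3$ to
$\Sigma_k$, to get a 2-connected complex $E'$. The module $H=H_3(E')$ is free
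abelian. We use Tate cohomology of $N_p$ with coefficients in a bounded chain
complex \cite[VII.10]{Br}. The group $N_p$ permutes the cells of $E'$ outside
$\Theta_p$ freely. Hence the reduced chain complexes of $E'$ and $\Theta_p$
have the same Tate cohomology. That of $\Theta_p$ is zero, since $p$ is
invertible in $\Z[1/d]$. That of $E'$ is $\widehat H^*(N_p;H)$, with a shift of
degree. So $H$ is projective by Theorem \ref{rim}.

The direct sum of $H$ with a free module of countably infinite rank is free, by
the Eilenberg swindle. We may therefore make $H$ free by attaching free orbits
of 3-cells trivially. By the Hurewicz theorem a basis of $H$ is represented by
spheres. Attaching free orbits of 4-cells along these gives $E_k$, and proves
the claim.

\medskip
Let $Z_0$ be a point. Suppose $Z_k$ has been constructed, and that its singular
set is a finite subcomplex of $\Sigma_k$. A finite part of $\Theta_p$ maps
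$F_k$-equivariantly to $S_p$, by collapsing a finite telescope to its last
circle. Also, $S_p$ is the first circle of the corresponding telescope in
$\Sigma_{k+1}$. So the singular set of $Z_k$ has an $F_k$-map to $E_{k+1}$.
Since $E_{k+1}$ is contractible, this extends over the free cells to an
$F_k$-map $f_k:Z_k\to E_{k+1}$.

Choose a finite connected $F_{k+1}$-subcomplex of $E_{k+1}$ which contains the
image of a null-homotopy of $f_k$. Attach finitely many free orbits of 2-cells
to make it simply connected, and call the result $Z_{k+1}$. This completes the
induction. Condition (B1) holds by construction. Every $f_k:Z_k\to Z_{k+1}$ is
null-homotopic, so the telescope is contractible.
\end{proof}

\section{A substitute for the powers of an acyclic complex}\label{blocks}

Let $\pi$ be finitely presented and superperfect. The second homology group of
a finite presentation complex for $\pi$ is free abelian, and it consists of
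spherical classes because $H_2(\pi)=0$. Attaching 3-cells along a basis gives a
finite acyclic complex with fundamental group $\pi$ \cite{Ke}. Let $L$ be such
a complex, simplicial and of dimension at most $3$, with a base vertex. If
$\pi=1$, let $L$ be a point.

Let $p$ be a prime, and let $\Z/p$ permute the factors of $L^p$ cyclically. The
wedge $\bigvee L$ and the diagonal $\Delta L$ are invariant subspaces of $L^p$.

\begin{lemma}\label{P}
There is a finite $\Z/p$-CW complex $P$ of dimension at most $4$ containing
$\bigvee L\cup\Delta L$, and an equivariant map
$q=(q_1,\ldots,q_p):P\to L^p$ which is the identity on $\bigvee L\cup\Delta L$,
such that:
\begin{enumerate}
\item $q$ induces an isomorphism $\pi_1(P)\to\pi^p$;
\item $P$ is acyclic, and each $q_i:P\to L$ induces an isomorphism on homology
with coefficients in $\Z\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the quotient of the ring $\Z[\pi^p]$ by the ideal generated by
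all $(x-1)(y-1)$, where $x$ and $y$ lie in different factors. Let
$R=\Lambda\rtimes\Z/p$ be the twisted group ring. Any module pulled back from a
single factor of $\pi^p$ is a $\Lambda$-module.

\medskip
\noindent\textbf{Claim \ref{P}.1} The complex $C_*(L^p;\Lambda)$ is chain
homotopy equivalent to a free complex of dimension at most $3$.
\medskip

Suppose the module $M$ is pulled back from the $i$th factor. Since $L$ is
acyclic, the inclusions of the $i$th copy of $L$ in $\bigvee L$ and in $L^p$
both induce isomorphisms on homology with coefficients in $M$. So
$H_*(L^p,\bigvee L;M)=0$. Let $J_i$ be the ideal of $\Lambda$ generated by the
$x-1$ with $x$ in the $i$th factor. The other factors act trivially on $J_i$,
and $\Lambda/(J_1+\cdots+J_p)=\Z$. Thus $\Lambda$ has a finite filtration whose
quotients are each pulled back from a single factor. Hence
$H_*(L^p,\bigvee L;\Lambda)=0$, and the claim follows.

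\medskip
Triangulate $L^p$ as the order complex of the product of the face posets. Then
$\bigvee L$ and $\Delta L$ are subcomplexes. As $p$ is prime, the simplices
outside $\Delta L$ are permuted freely. Let $P'$ be the 3-skeleton. It contains
$\bigvee L\cup\Delta L$, and $D=C_*(L^p,P';\Lambda)$ is a bounded complex of
finitely generated free $R$-modules, in degrees at least $4$.

By the claim and the exact sequences of the pair $(L^p,P')$, we have $H_j(D)=0$
for $j\geq5$, and $H^j(L^p,P';M)=0$ for $j\geq5$ and every $\Lambda$-module
$M$. The first statement says that $D$ is a finite free resolution of the
$R$-module $E=H_4(D)$. The second then says that $E$ is projective over
$\Lambda$.

In fact $E$ is projective over $R$. Otherwise it has projective dimension $j$
with $1\leq j<\infty$, and so $\operatorname{Ext}^j_R(E,R^{(I)})\neq0$ for some
free module $R^{(I)}$. But $R^{(I)}$ is coinduced from $\Lambda^{(I)}$, so this
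group is $\operatorname{Ext}^j_\Lambda(E,\Lambda^{(I)})=0$. Being projective
with a finite free resolution, $E$ is stably free.

Wedge finitely many free orbits of 3-spheres onto $P'$ at the base point,
mapping them to the base point of $L^p$. This adds a free summand to $E$. So we
get a 3-connected equivariant map $q':P''\to L^p$ whose only nonzero relative
homology group over $\Lambda$ is a finitely generated free $R$-module, in
degree $4$. The map
\[
\pi_4(q')\cong H_4(q';\Z[\pi^p])\longrightarrow H_4(q';\Lambda)
\]
is onto, because degree $4$ is the lowest in which the relative homology can be
nonzero. Lift a basis to $\pi_4(q')$, and use it to attach free orbits of
4-cells and to extend $q'$ over them. Call the result $q:P\to L^p$.

The relative chain complex of $q$ over $\Lambda$ is bounded, free and acyclic,
hence contractible. So $q$ is a homology isomorphism with coefficients in any
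module pulled back from one factor. The same is true of the projection of $L^p$
to that factor, which gives part 2.
\end{proof}

\section{A tree of spaces}\label{tree}

From now on we have the data of Theorem \ref{MT}. If $L$ is a point, let each
$P_k$ be a point. Otherwise let $P_0$ be a point, and for $k\geq1$ let $P_k$ be
the complex of Lemma \ref{P} for the prime $p=[F_k:F_{k-1}]$. We index the
factors of $L^p$ by $F_k/F_{k-1}$, writing $1$ for the trivial coset, and let
$F_k$ act on $P_k$ through this quotient. Write $\iota_j:L\to P_k$ for the
inclusion of the $j$th summand of the wedge, and $\delta:L\to P_k$ for the
inclusion of the diagonal. When $P_k$ is a point these maps are constant. For
$k\geq1$,
\begin{equation}\label{q}
q_1\delta=q_1\iota_1=\mathrm{id}_L,\qquad
q_1\iota_j\ \text{ is constant for }j\neq1.
\end{equation}

Let $T$ be the tree whose vertices are the cosets $gF_k$, with an edge from
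each $gF_k$ to its \emph{parent} $gF_{k+1}$. Let $v_k$ be the vertex $F_k$. We
define a tree of spaces $Y\to T$, on which $N$ acts. The space over $v_k$ is
$Z_k\times P_k$. Over the edge from $v_k$ to $v_{k+1}$ we place the double
mapping cylinder of the $F_k$-maps
\[
Z_k\times P_k\ \xleftarrow{\ \mathrm{id}\times\delta\ }\ Z_k\times L\
\xrightarrow{\ f_k\times\iota_1\ }\ Z_{k+1}\times P_{k+1},
\]
where $F_k$ acts trivially on $L$. The spaces over the other vertices and edges
are obtained by inducing from $F_k$ to $N$.

Let $K_k$ be the part of $Y$ over the finite subtree spanned by $v_k$ and its
descendants. Let $U_k$ be the closure of the noncompact piece obtained by
cutting $Y$ over the midpoint of the edge from $v_k$ to $v_{k+1}$. The $U_k$
form a cofinal decreasing sequence of closed neighborhoods of infinity.

\begin{lemma}\label{Y}
There are homotopy equivalences $Y\simeq Z$ and $U_k\simeq Z\times L$ under
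which $U_k\hookrightarrow Y$ corresponds to the projection. Each inclusion
$U_{k+1}\hookrightarrow U_k$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Forgetting the $L$ and $P$ coordinates, and then following the maps $f_i$ and
their translates, gives a map $K_k\to Z_k$. We show by induction that it is a
homotopy equivalence. For $k=0$ it is the identity.

The space $K_{k+1}$ is made from $Z_{k+1}\times P_{k+1}$ by attaching one
translate of $K_k$, along a cylinder, for each child $j$ of $v_{k+1}$. By the
inductive hypothesis, the $j$th attachment has the same effect up to homotopy
as attaching the mapping cylinder of the projection $Z_k\times L\to Z_k$ along
a map whose $P_{k+1}$-coordinate is $\iota_j$. As $Z_k$ is simply connected,
the effect on $\pi_1(Z_{k+1}\times P_{k+1})=\pi^p$ is to kill the $j$th factor.
As $L$ is acyclic, there is no effect on homology with coefficients in any
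module on which the $j$th factor acts trivially. After all the attachments the
space is simply connected, and it has the homology of
$Z_{k+1}\times P_{k+1}$, which is that of $Z_{k+1}$. This completes the
induction.

Now let $Q_{k+1}$ be the space obtained by making all the attachments except
the one with $j=1$. By (\ref{q}), the map $\mathrm{id}\times q_1$ extends to a
map
\[
Q_{k+1}\to Z_{k+1}\times L
\]
whose second coordinate is constant on the attached pieces. By the previous
paragraph and Lemma \ref{P}, it is an isomorphism on $\pi_1$ and on homology
with coefficients in $\Z\pi$. So it is a homotopy equivalence.

The space $U_k$ is the union of the $Q_i$, $i>k$, and the cylinders over the
ray $v_k,v_{k+1},\ldots$, the first of which has been cut in half. By
(\ref{q}), the equivalences just found fit together to give a homotopy
equivalence from $U_k$ to the product of $L$ with the telescope of
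$Z_k\to Z_{k+1}\to\cdots$. These are compatible as $k$ varies. In the same way
$Y=K_0\cup U_0$, with the first half-cylinder restored, is equivalent to the
telescope $Z$, and the inclusion of $U_k$ corresponds to the projection.
\end{proof}

\begin{corollary}\label{Hc}
$H^*_c(Y;\Z)=0$, and $H^*_c(U_0;\Z\pi)=0$.
\end{corollary}

\begin{proof}
These groups are the direct limits of $H^*(Y,U_k;\Z)$ and of
$H^*(U_0,U_k;\Z\pi)$. The former vanish because $L$ is acyclic. The latter
vanish because $U_k\hookrightarrow U_0$ is a homotopy equivalence.
\end{proof}

The complex $Y$ is locally finite, its dimension is at most $8$, and $N$ acts
properly on it. Its isotropy groups are contained in those of the $Z_k$.
Moreover,
\begin{equation}\label{iso}
\text{every nontrivial isotropy group in $Y$ is a primary component of $N$.}
\end{equation}
If $L$ is a point this is (B1). For a prime tower it holds because a group of
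prime order has no proper nontrivial subgroups.

Finally we make $Y$ simplicial. Replace each vertex space and edge space, cell
by cell, by an equivariantly homotopy equivalent finite simplicial complex of
the same dimension. Subdivide the edge spaces, approximate the attaching maps
by equivariant simplicial maps, and use simplicial mapping cylinders. Every
isotropy group which arises is an intersection of old ones, so (\ref{iso})
persists. So do the dimension bound, Lemma \ref{Y} and Corollary \ref{Hc}, and
the $U_k$ are now subcomplexes.

\section{Thickening}\label{thick}

Let $n\geq34$, put $a=n-17$, and let $N$ act on
\[
\mathbb V=\R^a\times\C^9
\]
by $g(x,w)=(x,gw)$. This is an isometric linear action, in dimension $n+1$. It
is not proper, and we use it only as a local model.

\begin{lemma}\label{imm}
There is an equivariant, locally injective, piecewise linear map
$h:Y\to\mathbb V$.
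\end{lemma}

\begin{proof}
Subdivide $Y$ barycentrically twice. Then $N\backslash Y$ is a simplicial
complex whose simplices are the orbits of simplices of $Y$, and the vertices of
any simplex of $Y$ lie in distinct orbits \cite[III.1]{Bre}. If all the
vertices of a simplex are singular, then they and all the points of the simplex
have the same isotropy group. To see this, note that the vertices are the
barycenters of a chain of simplices of the previous subdivision. The stabilizer
of the largest of these fixes the whole chain, and by (\ref{iso}) no nontrivial
isotropy group is properly contained in another.

Since $a\geq17=2\cdot8+1$, we can place the vertices of $N\backslash Y$ in
$\R^a$ so that the simplexwise linear extension is injective. Let
$x:Y\to\R^a$ be the composite. Choose one vertex in each free orbit, and assign
to these vertices vectors in $\C^9$, any nine of which are linearly independent
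over $\C$. Extend equivariantly to all free vertices, send the singular
vertices to $0$, and extend linearly over simplices. This defines
$w:Y\to\C^9$. Put $h=(x,w)$.

Suppose $y$ and $y'$ lie in the open star of a vertex $v$, and $h(y)=h(y')$.
Since $x(y)=x(y')$, we have $y'=gy$ for some $g\in N$. The carrier of $y'$
contains both $v$ and $gv$, so $gv=v$. If the carrier of $y$ has a free vertex,
then $w(y)\neq0$, and $gw(y)=w(y)$ gives $g=1$. If not, then $y$ has the same
isotropy group as $v$. In both cases $y'=y$.
\end{proof}

\begin{lemma}\label{nbhd}
There is a manifold $M$ containing $Y$ as a closed subset, a proper action of
$N$ on $M$ extending the action on $Y$, and an equivariant local homeomorphism
$M\to\mathbb V$ extending $h$.
\end{lemma}

\begin{proof}
After an invariant subdivision we may assume that $h$ is injective on
$\sigma\cup\rho\cup\tau$ whenever the closed simplices $\sigma$ and $\tau$ both
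meet the closed simplex $\rho$. Let $O_\sigma$ be the open
$\epsilon_\sigma$-neighborhood of $h(\sigma)$ in $\mathbb V$. By local
finiteness we can choose $\epsilon_\sigma>0$, constant on orbits, so that
\begin{quote}
$(\ast)$ if $\sigma$ and $\tau$ are disjoint but meet a common simplex, then
$O_\sigma\cap O_\tau=\emptyset$.
\end{quote}
On the disjoint union of the $O_\sigma$, write $(\sigma,z)\sim(\tau,z)$ if
$\sigma\cap\tau\neq\emptyset$ and $z\in O_\sigma\cap O_\tau$. This relation is
transitive by $(\ast)$. Let $M$ be the quotient.

Each $O_\sigma$ embeds as an open subset of $M$, and $M\to\mathbb V$ is a local
homeomorphism. Suppose $(\sigma,z)$ and $(\tau,z')$ have no disjoint
neighborhoods in $M$. Then $z=z'$, and the images of $O_\sigma$ and $O_\tau$
meet. So $\sigma$ meets $\tau$ and the two points are equal. Hence $M$ is
Hausdorff.

The open sets $O_\sigma$ are permuted by $N$ with finite stabilizers, and each
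meets only finitely many others in $M$. Therefore the action is proper. For the
same reason the map which sends $y\in\sigma$ to $(\sigma,h(y))$ is proper. It
is injective because $h$ is injective on the union of two simplices which meet.
\end{proof}

The local homeomorphism makes $M$ an oriented smooth and piecewise linear
$(n+1)$-manifold, and $N$ acts by maps which are linear in the charts. Choose
an invariant triangulation of $M$, linear in the charts, in which $Y$ and $U_0$
are full subcomplexes.

For a full subcomplex $A$ of $M$, let $\psi_A:M\to[0,1]$ be the simplicial map
which is $0$ on the vertices of $A$ and $1$ on the other vertices. Put
\[
M_A=\psi_A^{-1}[0,1),\qquad W_A=\psi_A^{-1}(1/2).
\]
The join lines give a deformation retraction $r_A:M_A\to A$ and a homeomorphism
$M_A-A\cong W_A\times(0,1)$. The restriction of $r_A$ to $W_A$ is proper, and
$W_A$ is the boundary of a regular neighborhood of $A$, so it is an
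$n$-manifold. The manifold we want is
\[
W=W_Y.
\]

\begin{lemma}\label{smooth}
$W$ has a smooth structure for which the action of $N$ is smooth. The action is
proper and effective, and its isotropy groups are contained in those of $Y$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_Y$. Let $\sigma$ be a simplex of $M$ on which $\psi$ is not
constant. Let $\xi_\sigma$ be the vector from the barycenter of
$\sigma\cap\psi^{-1}(0)$ to the barycenter of $\sigma\cap\psi^{-1}(1)$,
regarded as a constant vector field on the open star of $\sigma$. These stars
cover $\psi^{-1}(0,1)$. Combine the $\xi_\sigma$ by an invariant smooth
partition of unity to get an invariant smooth vector field $\xi$ on
$\psi^{-1}(0,1)$.

At a point with carrier $\tau$, only faces $\sigma$ of $\tau$ contribute. So
$\xi$ is tangent to $\tau$, and the derivative of $\psi|_\tau$ along $\xi$ is
positive. Hence trajectories stay in open simplices, and $\psi$ increases
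strictly along them. Near any point of $W$, the flow therefore identifies $W$
with a small smooth transversal to $\xi$. These identifications form an
invariant smooth atlas.

The action on $W$ is proper because $W$ is closed in $M$. The statement about
isotropy holds because $r_Y$ is equivariant. A point fixed by an element
$g\neq1$ lies over $\R^a\times\{0\}$. The set of such points has dimension at
most $a<n$, so $g$ acts nontrivially on $W$.
\end{proof}

\begin{lemma}\label{dual}
Let $A$ be $Y$ or $U_0$.
\begin{enumerate}
\item For each open subset $O$ of $A$, the map $W_A\cap r_A^{-1}(O)\to O$ is an
isomorphism on $\pi_0$ and $\pi_1$.
\item The map $r_A:W_A\to A$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $r_A^{-1}(O)$ is open in $M$ and deformation retracts to $O$. The
complement of $O$ in it is homeomorphic to
$(W_A\cap r_A^{-1}(O))\times(0,1)$. Since $A$ has codimension at least $3$ in
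$M$, part 1 follows by general position.

Let $G=\pi_1(A)$. By Lemma \ref{Y}, $G$ is trivial if $A=Y$, and $G=\pi$ if
$A=U_0$. Duality for the closed subset $A$ of the oriented manifold $M_A$ gives
\[
H_j(M_A,M_A-A;\Z G)\cong H^{n+1-j}_c(A;\Z G),
\]
and the right side is zero by Corollary \ref{Hc}. So $W_A\to A$ is an
isomorphism on $\pi_1$ and on the homology of the universal covers. Whitehead's
theorem gives part 2.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}
\textbf{(of Theorem \ref{MT})} By Lemma \ref{smooth}, the smooth $n$-manifold
$W$ has an action of $N$ with the required properties. By Lemmas \ref{Y} and
\ref{dual}, $W\simeq Y\simeq Z$. It remains to show that $W$ is the interior of
a compact manifold with boundary group $\pi$.

Let $O_k$ be an open regular neighborhood of $U_k$ in $Y$, chosen so that the
$O_k$ decrease and have empty intersection. Since $r_Y:W\to Y$ is proper, the
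sets $W\cap r_Y^{-1}(O_k)$ are cofinal neighborhoods of infinity in $W$. By
Lemmas \ref{dual} and \ref{Y} they are connected, their fundamental groups are
all isomorphic to $\pi$, and the inclusions induce isomorphisms. So $W$ is
1-ended, with stable fundamental group $\pi$ at infinity.

Let $W'=W_{U_0}$. Only finitely many vertices of $Y$ lie outside $U_0$. Hence
$W$ and $W'$ coincide outside a compact set, and so do $r_Y$ and $r_{U_0}$ on
them. By Lemmas \ref{dual} and \ref{Y},
\[
W'\simeq U_0\simeq Z\times L.
\]
So $W'$ is homotopy finite, by (B2). Also, the fundamental group at infinity
maps isomorphically to $\pi_1(W')$, since each $U_k\hookrightarrow U_0$ is a
homotopy equivalence.

Let $V$ be a 1-neighborhood of infinity in $W$, small enough to lie in the part
where $W$ and $W'$ coincide. Then $\pi_1(V)\to\pi_1(W')=\pi$ is an isomorphism.
The closure of $W'-V$ is a compact topological manifold with boundary
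$\partial V$, so this pair has the homotopy type of a finite CW pair
\cite{We}. By excision, $C_*(W',V;\Z\pi)$ is chain homotopy equivalent to a
bounded complex of finitely generated free modules. The same is true of
$C_*(W';\Z\pi)$, and therefore of $C_*(V;\Z\pi)$. By Theorem \ref{wall}, $V$ is
homotopy finite.

Theorem \ref{sieb} now gives a compact smooth manifold $C$ with interior $W$,
whose boundary is connected and has fundamental group $\pi$.
\end{proof}

\section{Locally finite groups acting on Euclidean spaces}\label{euclid}

The case $\pi=1$ of Theorem \ref{MT} supplies the existence half of a
classification. The other half comes from Smith theory and from Mundet i
Riera's theorem \cite{Mu} that the diffeomorphism group of an acyclic manifold
$X$ is \emph{Jordan}. This means that there is a constant $J$ such that every
finite group of diffeomorphisms of $X$ has an abelian subgroup of index at most
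$J$.

\begin{lemma}\label{smith}
If a locally finite $p$-group acts smoothly and properly on a contractible
manifold, then it is finite.
\end{lemma}

\begin{proof}
By Smith theory \cite[III]{Bre}, the fixed set of each finite subgroup is
nonempty and acyclic modulo $p$. So it is a connected submanifold, closed as a
subset. Choose a finite subgroup whose fixed set has least dimension. Every
larger finite subgroup has the same fixed set. Hence the whole group fixes a
point, and properness implies that it is finite.
\end{proof}

\begin{theorem}\label{class}
For a locally finite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ acts smoothly, effectively and properly on some Euclidean space.
\item $G$ acts smoothly, effectively and properly on some contractible
manifold.
\item For some $r$, the group $G$ has a subgroup of finite index of the form
$A=\bigoplus_pA_p$, where each $A_p$ is a finite abelian $p$-group generated by
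at most $r$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that 1 implies 2. Assume 2, and let $r$ be the dimension of the
manifold. By properness $G$ is countable, so it is the union of a chain of
finite groups $G_k$. Let $\mathcal A_k$ be the set of abelian subgroups of
index at most $J$ in $G_k$. This set is finite and nonempty, and intersection
with $G_k$ maps $\mathcal A_{k+1}$ to $\mathcal A_k$. A point of the inverse
limit gives an abelian subgroup $A$ of index at most $J$ in $G$. Each primary
component $A_p$ is finite by Lemma \ref{smith}. It fixes a point and acts
faithfully on the tangent space there, so it is generated by at most $r$
elements. Thus 2 implies 3.

Assume 3. Then $A$ is a product of $r$ groups whose primary components are
finite and cyclic. Each of these is isomorphic to a group of roots of unity. A
finite one acts effectively and linearly on $\C$. To an infinite one we apply
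Lemma \ref{base} and Theorem \ref{MT}, with $\pi=1$ and $n=34$. The resulting
manifold $C$ is contractible with simply connected boundary, so it is a disc by
the $h$-cobordism theorem, and its interior is $\R^{34}$. Taking the product,
we get a smooth, effective and proper action of $A$ on some $\R^m$ with
$m\geq1$.

Now $G$ acts smoothly on the space of $A$-equivariant maps $G\to\R^m$, which is
a product of $[G:A]$ copies of $\R^m$. Evaluation at the identity is an
$A$-map to $\R^m$. So $A$ acts properly and effectively on this product, and
since $A$ has finite index, $G$ acts properly too. An element outside $A$
permutes the factors nontrivially. Hence the action of $G$ is effective, and 3
implies 1.
\end{proof}

\end{document}
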